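\documentclass[]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title[Bounded Index Property and roots of a circle-valued map]
{The failure of the Bounded Index Property via roots of a circle-valued map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one explicit family of maps, we give a short proof of the theorems of Zhang and Zhao that $\Sigma_2\times S^1$ has BIPH but not BIP, and that $\Sigma_2\times T^2$ has neither.
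\end{abstract}
\maketitle

\section{Introduction}

Nielsen theory groups the fixed points of a selfmap $f$ of a compact polyhedron into \emph{fixed point classes}, and attaches to each class $\F$ an integer $\ind(f,\F)$, its \emph{index} (Section \ref{sec:facts} recalls what we need). This note is about how large that integer can be on a given space. The following notions and question are due to Jiang \cite{J98}.

\begin{defn}
A compact polyhedron $X$ has the \emph{Bounded Index Property (BIP)} if the integers $\ind(f,\F)$ form a bounded set as $f$ runs over the selfmaps of $X$ and $\F$ over the fixed point classes of $f$. It has \emph{BIPH} if they form a bounded set as $f$ runs over the homeomorphisms of $X$.
\end{defn}

\begin{ques}[{\cite[Question 3]{J98}}]
Must a compact aspherical polyhedron have BIP, or at least BIPH?
\end{ques}

BIP is known for infra-solvmanifolds \cite{Mc92} and for graphs and hyperbolic surfaces \cite{J98,K97,JWZ11}. BIPH is known for orientable Seifert manifolds over hyperbolic orbifolds \cite{Z12} and for products of closed negatively curved manifolds \cite{ZY20}. In general, however, the answer is no, as Zhang and Zhao \cite{ZZ23} showed in 2023.

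Write $\Sigma_g$ for the closed orientable surface of genus $g\geq 2$, $S^1$ for the unit circle in $\mathbb C$, and $T^n=(S^1)^n$. We give a short proof of the two theorems below. For $g=n=2$ they are the main results of \cite{ZZ23}. The general case is also known, see \cite[Theorems 1.2 and 1.4]{WZZ25} and the references there.

\begin{thm}\label{thm1}
BIPH holds for $\Sigma_g\times S^1$, and BIP fails for it.
\end{thm}

\begin{thm}\label{thm2}
For $n\geq 2$, both BIPH and BIP fail for $\Sigma_g\times T^n$.
\end{thm}

The proofs of the negative statements in \cite{ZZ23,WZZ25} compute twisted conjugacy classes or fixed subgroups in the fundamental group, and then apply product formulas for fiber-preserving maps. The positive statement is quoted in \cite{ZZ23} from the theorem on Seifert manifolds in \cite{Z12}. We use none of these steps. All three statements come from the single family (\ref{eq:f}), whose fixed points are the $m$-th roots of a circle-valued map and can be counted directly. Beyond textbook facts, we need only Jiang's bound for surfaces, and that only for the positive statement.

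The idea of twisting the fiber by a map defined on the base is that of \cite{ZZ23}, which credits Gogolev and Lafont \cite{GL16} and Neofytidis \cite{N20}. Our counterexample on $\Sigma_g\times S^1$ is the one in \cite{ZZ23} with $m$ replaced by $-m$. That the fixed point sets of those examples are connected is observed after the proofs, in \cite[Remarks 3.1 and 4.1]{ZZ23}; here this observation becomes the starting point. The shift of coordinates that makes (\ref{eq:f}) invertible is the device familiar from H\'enon maps and feedback shift registers.

\section{Facts on fixed point classes}\label{sec:facts}

\subsection{Fixed point class and index}

The facts in this subsection are standard, see \cite[Chapter I]{J83}. Let $f$ be a selfmap of a closed connected smooth manifold. A path $c$ between two fixed points is a \emph{Nielsen path} if $f\circ c\simeq c$ relative to the endpoints. Two fixed points are in the same class exactly when a Nielsen path joins them. In particular, if $\fix f$ is path connected, then it is a single class. Empty classes have index $0$, and we ignore them.

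The set of nonzero indices of the classes of $f$ depends only on the homotopy class of $f$. So does the sum of the indices of all the classes, which is the Lefschetz number $L(f)$. For the identity map this sum is the Euler characteristic.

Call $f$ \emph{nondegenerate} if it is smooth and $\det(I-D_xf)\neq 0$ at each fixed point $x$. In this case $\fix f$ is finite, the index $\ind(f,x)$ is the sign of that determinant, and the index of a class is the sum of the indices of its points. By transversality, every selfmap is homotopic to a nondegenerate one.

\subsection{A family of maps}

Let $m,n\geq 1$, and let $h:\Sigma_g\to\Sigma_g$ and $r:\Sigma_g\to S^1$ be smooth maps. Define a selfmap $f$ of $\Sigma_g\times T^n$ by
\begin{equation}\label{eq:f}
f(x,z_1,\dots,z_n)=\bigl(h(x),\ z_2,\dots,z_n,\ r(x)\,z_1z_n^{-m}\bigr).
\end{equation}
For $n=1$ this reads $f(x,z)=(h(x),\,r(x)z^{1-m})$. Put
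$$S=\{(x,z,\dots,z)\in\Sigma_g\times T^n\mid z^m=r(x)\}.$$
The projection $p:\Sigma_g\times T^n\to\Sigma_g$ restricts to an $m$-sheeted covering $S\to\Sigma_g$, the pullback of $z\mapsto z^m$ by $r$. The point of (\ref{eq:f}) is that \emph{$f$ agrees with $h\times\id$ on $S$}.

\begin{lem}\label{lem}
The map $f$ has the following properties.
\begin{enumerate}
\item $\fix f=S\cap p^{-1}(\fix h)$.
\item Every lift to $S$ of a Nielsen path of $h$ is a Nielsen path of $f$.
\item If $h$ is nondegenerate, then so is $f$, and $\ind(f,e)=\ind(h,p(e))$ for all $e\in\fix f$.
\item $L(f)=mL(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fixed point equations are $h(x)=x$, $z_1=\dots=z_n$ and $z_n^m=r(x)$.

(2) Let $(\gamma,\zeta)$ be such a lift, where $\gamma$ is the Nielsen path and $\zeta$ is a path in $T^n$. Then $f\circ(\gamma,\zeta)=(h\circ\gamma,\zeta)\simeq(\gamma,\zeta)$ in $\Sigma_g\times T^n$, relative to the endpoints.

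(3) Let $x=p(e)$. In angular coordinates on $T^n$, the matrix $D_ef$ is block triangular, with diagonal blocks $D_xh$ and
$$A:(\theta_1,\dots,\theta_n)\mapsto(\theta_2,\dots,\theta_n,\ \theta_1-m\theta_n).$$
Since $A$ is the companion matrix of $t^n+mt^{n-1}-1$, we have $\det(I-A)=m$. Thus $\det(I-D_ef)=m\det(I-D_xh)$.

(4) A homotopy of $h$ gives a homotopy of $f$, so we may take $h$ nondegenerate. By (1) and (3), each fixed point of $h$ then contributes $m$ fixed points of $f$ with the same index.
\end{proof}

Lemma \ref{lem} is an elementary instance of the Nielsen theory of fiber-preserving maps \cite{Y82}, \cite[Chapter IV]{J83}, and it replaces that theory in what follows.

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

We need the following bound for surfaces in Step (2) only.

\begin{thm}[Jiang \cite{J98}]\label{thm:surface}
Every fixed point class $\bC$ of a selfmap $h$ of $\Sigma_g$, $g\geq2$, satisfies
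$2\chi(\Sigma_g)-1\leq\ind(h,\bC)\leq 1$.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
(1) \emph{BIP fails.} This step works for every $n\geq1$. In (\ref{eq:f}), take $h=\id$, and take $r$ to have degree $1$ on some loop of $\Sigma_g$. Lifting this loop to $S$ multiplies $z$ by $e^{2\pi i/m}$, which permutes the $m$ sheets transitively. So $\fix f=S$ is path connected, and is therefore a single fixed point class. By Lemma \ref{lem}(4),
\begin{equation}\label{eq:index}
\ind(f,S)=L(f)=m\chi(\Sigma_g)=m(2-2g),
\end{equation}
which is unbounded as $m\to\infty$.

\smallskip
(2) \emph{BIPH holds.} Let $f_0$ be a homeomorphism of $\Sigma_g\times S^1$. After a homotopy it fixes a base point $(x_0,1)$, and induces an automorphism of $\pi_1(\Sigma_g)\times\Z$. This automorphism preserves the center, which is $1\times\Z$. Hence it has the form
$$(u,s)\mapsto(\alpha(u),\ \rho(u)+\varepsilon s),\qquad \varepsilon=\pm1,$$
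for homomorphisms $\alpha:\pi_1(\Sigma_g)\to\pi_1(\Sigma_g)$ and $\rho:\pi_1(\Sigma_g)\to\Z$. All the spaces involved are aspherical, so $\alpha$ and $\rho$ are induced by based maps $h:\Sigma_g\to\Sigma_g$ and $r:\Sigma_g\to S^1$, and $f_0$ is homotopic to
$$f(x,z)=(h(x),\ r(x)z^{\varepsilon}).$$
It suffices to bound the indices of the classes of $f$. Deforming $h$ and $r$ freely, we may assume that $h$ is nondegenerate and $r$ is smooth.

Suppose $\varepsilon=1$. Compose $r$ with a rotation of $S^1$ so that it omits the value $1$ on the finite set $\fix h$. This deforms $f$ to a map without fixed points, so all the indices are $0$.

Suppose $\varepsilon=-1$. Then $f$ is the map (\ref{eq:f}) with $n=1$ and $m=2$. Let $\F$ be a class of $f$. Since $p\circ f=h\circ p$, Nielsen paths project to Nielsen paths, and so $p(\F)$ lies in a class $\bC$ of $h$. Given $x,x'\in\bC$, join them by a Nielsen path. Its two lifts to $S$ match the two fixed points over $x$ with the two over $x'$, and matched points are in the same class by Lemma \ref{lem}(2). Therefore $\F$ has the same number $k\in\{1,2\}$ of points over every point of $\bC$. By Lemma \ref{lem}(3),
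\begin{equation}\label{eq:k}
\ind(f,\F)=k\cdot\ind(h,\bC).
\end{equation}
Theorem \ref{thm:surface} now gives $|\ind(f,\F)|\leq 2(4g-3)$.
\end{proof}

\begin{rem}
(1) Step (2) applies to every homotopy equivalence $f_0$. The form of the automorphism is a special case of \cite[Lemma 2.4]{N20}, and the division into the cases $\varepsilon=\pm1$ is the usual one for Seifert manifolds, see \cite{JWW01,Z12}.

(2) Any proof of BIPH for $\Sigma_g\times S^1$ must use or reprove a bound for surfaces. Indeed, if $h$ is a homeomorphism of $\Sigma_g$, then $(x,z)\mapsto(h(x),z^{-1})$ is a homeomorphism of the product, and by (\ref{eq:k}) a bound on its indices is also a bound on those of $h$.
\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $f$ be the selfmap of $\Sigma_g\times T^n$ from Step (1) of Section \ref{sec:thm1}. For $n\geq2$ it is a diffeomorphism, with inverse
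$$(x,w_1,\dots,w_n)\mapsto\bigl(x,\ r(x)^{-1}w_{n-1}^{m}w_n,\ w_1,\dots,w_{n-1}\bigr).$$
By (\ref{eq:index}) it has a fixed point class of index $m(2-2g)$, where $m\geq 1$ is arbitrary. So BIPH fails, and with it BIP.
\end{proof}

\begin{rem}
Lemma \ref{lem} and the proofs of the two negative statements do not use that the base is a surface. They show that if $M$ is a closed connected smooth manifold with $\chi(M)\neq0$ whose fundamental group maps onto $\Z$, then BIP fails for $M\times S^1$, and BIPH fails for $M\times T^n$ for all $n\geq2$.
\end{rem}

\end{document}
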